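# Realizability of Free Space Patterns Is Undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

Algorithms and hardness proofs for the Fréchet distance are usually designed by drawing pictures in the free space diagram. Such a picture is only meaningful if some pair of curves produces it. Akitaya, Buchin, Mirzanezhad, Ryvkin and Wenk showed that testing this is $\exists\mathbb R$-complete when the diagram is given with its grid and all segment lengths. They asked what happens when less information is given.

We show that without the grid no algorithm exists. For every fixed $d\ge 2$, it is undecidable whether there are two polygonal curves in $\mathbb R^d$, parameterized by arc length, whose free space contains one given finite set of points and segments and avoids another. The problem is complete for the recursively enumerable sets, and the number of vertices needed in a realization has no computable bound. Undecidability persists when the picture is fully specified and arbitrary curves are allowed: for every fixed $d\ge 10$, it is undecidable whether a given closed polygonal set equals the free space of two curves in $\mathbb R^d$.

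## 1 Introduction

The free space of two curves $P$ and $Q$ is the set of parameter pairs whose points are within distance $\varepsilon$. Alt and Godau [3] observed that the Fréchet distance is at most $\varepsilon$ exactly when a monotone path crosses this set from corner to corner. Most work on the Fréchet distance and its variants has since been phrased in terms of the free space.

Free spaces are not arbitrary sets. Recent approximation algorithms gain their speed from restrictions that the triangle inequality places on them [7, 8]. Conversely, a hardness gadget drawn in the diagram is useless until curves for it have been found. For both purposes one would like to know which patterns can occur.

Akitaya, Buchin, Mirzanezhad, Ryvkin and Wenk [2] studied this *realizability problem* for inputs that show every cell, its side lengths and its free space. They proved $\exists\mathbb R$-completeness in every dimension $d\ge2$, for diagrams and for their discrete analogues, and gave algorithms for $d=1$. They singled out inputs carrying less information as a direction for further work, with missing cells and missing cell interiors as examples.

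As long as the grid is known, so is the number of vertices, and realizability is a sentence about finitely many real numbers. A gadget or a candidate forbidden pattern does not come with such a number. It says only that certain places should be free and others blocked, and the curves may use as many vertices as they need. We study this form of the question and show that it cannot be decided.

**Overview.** A *pattern* consists of a polygonal white set that must be free and a polygonal gray set that must not be. It is *complete* if the two sets cover the diagram. Table 1 lists the results.

| Input | $\mathbb R^d$ | Curves | Result |
|---|---|---|---|
| Diagram with grid | $d\ge2$ | polygonal | $\exists\mathbb R$-complete [2] |
| Free space matrix | $d\ge2$ | discrete | $\exists\mathbb R$-complete [2] |
| Partial pattern | $d\ge2$ | polygonal, arc length | r.e.-complete (Theorem 4) |
| Partial pattern | $d\ge2$ | arbitrary | undecidable (Theorem 4) |
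| Complete pattern | $d\ge10$ | arbitrary, or piecewise smooth | undecidable (Theorem 10) |

*Table 1: Known and new results.*

Both reductions rest on one idea. A segment of slope 2 in a pattern ties the curves at time $s$ to the curves at time $s/2$, for all $s$ at once. A finite pattern can therefore iterate a polynomial map an unbounded number of times. In Section 2 we use such an iteration to compute the sine function and encode Hilbert's tenth problem. Section 3 turns this into a partial pattern, and Section 4 into a complete one.

It follows that realizable patterns cannot be characterized by any enumerable list of obstructions (Corollary 5). We do not settle the case $d=1$. For complete patterns, we also leave open the dimensions below 10 and the restriction to polygonal curves.

**Related problems.**

**Linkages and arrangements.** Realizability of linkages [1, 15] and of sphere graphs [9] is $\exists\mathbb R$-complete, and hence decidable. Such results go back to Mnëv's universality theorem [13, 16]. We borrow two tools from its proof: von Staudt's constructions for arithmetic, and the replacement of an incidence by nearby elements that surround it. We need them for moving configurations and prove what we use. Representing a hyperplane as the bisector of two points is due to Kang and Müller [9], and is used for free space matrices in [2]. Section 4 uses the classical description of cyclic polytopes by polynomials [6]. Its passage from incidences to unit distances on spheres is in the spirit of [4].

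**Undecidability in analysis and geometry.** Richardson [14] and Wang [18] used the sine function to transfer Hilbert's tenth problem to the reals. In our setting the sine is not available and has to be produced by the pattern. Other undecidable problems about continuous objects include connectedness constraints on Euclidean regions [10] and robust satisfiability of piecewise linear equations [5]. These are proved by topological methods.

## 2 Preliminaries

**Patterns.** A *curve* is a continuous map from a compact interval to Euclidean space $\mathbb R^d$. We fix $\varepsilon=1$. For curves $P\colon[0,\ell_P]\to\mathbb R^d$ and $Q\colon[0,\ell_Q]\to\mathbb R^d$, the free space is
$$F(P,Q)=\{(r,t): \|P(r)-Q(t)\|\le 1\}.$$
A planar set is *polygonal* if it is a finite Boolean combination of closed half-planes with rational coefficients. Points and segments are allowed.

A *pattern* consists of a rectangle $R=[0,\ell_P]\times[0,\ell_Q]$ with integer sides and two polygonal sets $W,G\subseteq R$, called *white* and *gray*. It is *complete* if $G=R\setminus W$. Curves $P,Q$ *realize* it if $W\subseteq F(P,Q)$ and $G\cap F(P,Q)=\emptyset$.

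**Halving systems.** A *halving system* has unknown functions $x=(x_1,\dots,x_n)\colon[0,1]\to\mathbb R^n$ and finitely many conditions of two kinds, each given by an integer polynomial $f$:

- *running conditions*: $f(x(s),x(s/2))>0$ for all $s\in[0,1]$;
- *final conditions*: $f(x(1))>0$.

A solution need not be continuous. We use the Davis–Putnam–Robinson–Matiyasevich theorem [11, 12]: the set of integer polynomials that have an integer root is complete, under many-one reductions, for the recursively enumerable (r.e.) sets.

**Lemma 1.** *From $h\in\mathbb Z[N_1,\dots,N_r]$ one can compute a halving system that has a smooth solution if $h$ has an integer root, and has no solution otherwise.*

*Proof.* By bounding the partial derivatives of $h$, compute an integer polynomial $b$ such that
$$|h(a')-h(a)|\le b(a)\,\|a'-a\|_\infty\quad\text{whenever }\|a'-a\|_\infty\le1.$$
Let $\Phi(y)=4y(1-y)$. This map is 4-Lipschitz on $[0,1]$, and $\Phi(\sin^2\theta)=\sin^2 2\theta$.

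The unknowns are $\eta$, $M$, and $\theta_i,y_i$ for $0\le i\le r$. The running conditions are
$$\eta(s/2)<2\eta(s),\qquad |\theta_i(s)-2\theta_i(s/2)|<\eta(s),\qquad 0<y_i(s)<1,$$
$$|y_i(s)-\Phi(y_i(s/2))|<\eta(s),\qquad |y_i(s)-\theta_i(s)^2|<\theta_i(s)^4+\eta(s).$$
With $a=(\theta_1/\theta_0,\dots,\theta_r/\theta_0)$, the final conditions are
$$M>100,\quad |\theta_i|<M,\quad \eta<M^{-16},\quad y_i<M^{-4},$$
$$3<\theta_0<4,\quad |h(a)|<\tfrac12,\quad 4b(a)<M.$$
Splitting the absolute values and clearing the positive denominators gives a halving system.

Suppose $h(N)=0$ with $N\in\mathbb Z^r$, and put $N_0=1$. Take
$$\theta_i(s)=\pi N_is,\qquad y_i=\gamma+(1-2\gamma)\sin^2\theta_i.$$
Let $M$ be a large constant, $\eta$ a constant in $(0,M^{-16})$, and $\gamma=\eta/6$. We have $|y_i-\sin^2\theta_i|\le\gamma$, and $|\sin^2\theta-\theta^2|\le\theta^4/3$ for all real $\theta$. All conditions follow.

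Conversely, consider any solution. From now on $M$ and $\eta$ denote the values at $s=1$. Fix $i$, write $\theta=\theta_i$ and $y=y_i$, and let
$$s_j=2^{-j},\qquad E_j=|y(s_j)-\sin^2\theta(s_j)|.$$
We have $0<\eta(s_j)\le2^j\eta$. Since $\sin^2$ is 1-Lipschitz, the running conditions give, for all $j,k\ge 0$,
$$E_j\le4E_{j+1}+2\cdot2^j\eta,\qquad E_k\le2\theta(s_k)^4+2^k\eta,\qquad |\theta(1)-2^k\theta(s_k)|\le4^k\eta .$$
Choose $k$ with $M^4\le2^k<2M^4$. The third inequality gives $|\theta(s_k)|\le2M/2^k$. The first two then give
$$E_0\le4^kE_k+8^k\eta\le32M^44^{-k}+2\cdot8^k\eta\le48M^{-4}.$$
Hence $\sin^2\theta_i(1)<49M^{-4}$, so $|\theta_i(1)-\pi N_i|<11M^{-2}$ for some integer $N_i$.

Here $N_0=1$, because $3<\theta_0(1)<4$. Also $1+|N_i|\le M/2$. Therefore
$$|a_i-N_i|\le\tfrac{11}{3}M^{-2}(1+|N_i|)<2/M .$$
It follows that $|h(N)|<\frac12+2b(a)/M<1$, and so $h(N)=0$. ∎

## 3 Undecidability for Partial Patterns in $\mathbb R^{\ge2}$

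Fix $d\ge2$ and a halving system. We first express its polynomials by a construction with points and lines. We then translate the construction into a pattern.

**Arithmetic.** The construction consists of *elements*, each of which is a point or a line. A point has a *model* $(\cdot,\cdot,\cdot)$, a vector in $\mathbb R^3$. A line has a model $[\cdot,\cdot,\cdot]$, a linear functional on $\mathbb R^3$. The entries are polynomials in variables $X_i$ and $X_i'$, which stand for $x_i(s)$ and $x_i(s/2)$. We pad the models with zeros to length $d+1$.

The *input points* are:

- the *frame*, consisting of the unit vectors $e_1,\dots,e_{d+1}$ and $u=(1,1,1)$;
- the *variable points* $(X_i,0,1)$ and $(X_i',0,1)$.

Every other element is built from two earlier *parents* and an earlier *reference* by one of the steps in Table 2.

| New element | Parents | Reference |
|---|---|---|
| $L_\infty=[0,0,1]$ | $e_1,\ e_2$ | $e_3$ |
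| $V(a)=[1,0,-a]$ | $e_2,\ (a,b,1)$ | $e_1$ |
| $H(b)=[0,1,-b]$ | $e_1,\ (a,b,1)$ | $e_2$ |
| $S(a,0)=[-a,1,0]$ | $e_3,\ (1,a,1)$ | $e_2$ |
| $S(a,b)=[-a,1,-b]$ | $(1,a,0),\ (0,b,1)$ | $e_2$ |
| $(a,b,1)$ | $V(a),\ H(b)$ | $L_\infty$ |
| $(1,a,0)$ | $S(a,0),\ L_\infty$ | $V(0)$ |
| $(c,ac+b,1)$ | $V(c),\ S(a,b)$ | $L_\infty$ |
| $(b,b,1)$ | $H(b),\ S(1,0)$ | $L_\infty$ |

*Table 2: Construction steps.*

In every row, and for all values of $a,b,c$, the parents are linearly independent. The new element pairs to 0 with each parent and to 1 with the reference. In particular, the parents and the reference form a basis of $\mathbb R^3$ or of its dual.

We start by building $L_\infty$, $V(0)$ and $H(0)$ from $e_1,e_2,e_3$. Using $u$, we build $V(1)$, $H(1)$ and $S(1,0)$. Each variable point is used once, to build $V(X_i)$ or $V(X'_i)$.

Intersecting with $S(1,0)$ converts between $V(a)$ and $H(a)$. Given these lines for $a$, $b$ and $c$, the table yields $S(a,b)$, then $(c,ac+b,1)$, and then $H(ac+b)$. So we can build $V(f)$ and $(f,0,1)$ for every polynomial $f$ with nonnegative integer coefficients. We do this for $f^+$ and $f^-$ for each condition $f>0$, where $f=f^+-f^-$ and both parts have nonnegative coefficients.

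**Sign requirements.** Each element is represented by finitely many *copies*. An input point has one copy. A sign required against an element is required against all of its copies.

- A constructed point has four copies, one for each choice of signs against its two parents.
- A constructed line has $2^d$ copies, one for each choice of signs against its two parents and $e_4,\dots,e_{d+1}$.
- Every copy of a constructed element must be positive against its reference.

We add three kinds of *tests*:

- The point $u$ is positive against $L_\infty$, $V(0)$ and $H(0)$.
- Every variable point is positive against $L_\infty$.
- For each condition $f>0$, the point $(f^+,0,1)$ is positive against $V(f^-)$.

Tests for final conditions apply only at time $s=1$. All other requirements apply at every time $s\in[0,1]$.

**Reduction description.** On the horizontal axis, we reserve a separate interval $[4j,4j+1]$ for each frame point, each unknown $x_i$, and each copy of a constructed point. At time $s$, a point copy has *position* $r(s)=4j+cs$. Here $c=0$ for frame points and $c=1$ for constructed points. The two variable points of $x_i$ share an interval, with $c=1$ for $X_i$ and $c=\frac12$ for $X_i'$.

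On the vertical axis, we reserve two such intervals for each line copy. They give it two positions, $t^+(s)=4j+s$ and $t^-(s)=4j'+s$. The rectangle $R$ is the smallest one containing all reserved intervals.

Whenever sign $\sigma$ is required between a point copy and a line copy at time $s$, we color
$$(r(s),t^{\sigma}(s))\ \text{ white}\qquad\text{and}\qquad(r(s),t^{-\sigma}(s))\ \text{ gray}.$$
Nothing else is colored. Thus $W$ and $G$ consist of finitely many points and segments. Each segment is vertical or has slope 1 or 2.

**Lemma 2.** *If some curves in $\mathbb R^d$ realize the pattern, then the halving system has a solution.*

*Proof.* At time $s$, assign to each point copy the vector $(P(r(s)),1)\in\mathbb R^{d+1}$. Assign to each line copy the linear functional given by
$$(p,1)\mapsto\|p-Q(t^-(s))\|^2-\|p-Q(t^+(s))\|^2 .$$
The right-hand side is affine in $p$, so this is well defined. By the coloring, all required signs hold strictly.

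We use the following fact: a finite subset of $\mathbb R^k$ that meets every open orthant has the origin in its convex hull. Indeed, every nonzero linear functional is negative on some open orthant, so none can separate the set from the origin.

Let $b_1,\dots,b_{d+1}$ be the vectors assigned to $e_1,\dots,e_{d+1}$. They do not depend on $s$. Suppose that $\sum c_ib_i=0$ is a nontrivial relation, with $c_3\ge0$ without loss of generality. Some copy of $L_\infty$ has the sign of $c_i$ on $b_i$ whenever $c_i\neq0$, and is then positive on the sum. This is impossible, so the $b_i$ form a basis. We use it as our coordinate system.

Call a point element *correct* at time $s$ if some convex combination of its copies agrees with a positive multiple of its model in the first three coordinates. Call a line element correct if some convex combination of its copies equals a positive multiple of its padded model.

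We claim that an element is correct if its parents and reference are. Let $A,B,C$ be the convex combinations witnessing correctness of the parents and the reference. Required signs pass to convex combinations.

If the element is a line, the values of its copies on $(A,B,b_4,\dots,b_{d+1})$ meet every open orthant of $\mathbb R^d$. So some convex combination vanishes on these $d$ vectors and is positive on $C$. It depends only on the first three coordinates, annihilates the models of both parents, and is positive on the model of the reference. It is therefore a positive multiple of the model.

If the element is a point, some convex combination of its copies is annihilated by $A$ and $B$ and is positive against $C$. This determines its first three coordinates up to a positive factor. The claim follows.

In particular, $L_\infty$, $V(0)$ and $H(0)$ are correct. By the tests, the vector of $u$ has its first three coordinates positive. Rescale $b_1,b_2,b_3$ by positive factors so that these coordinates are $(1,1,1)$.

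The vector of the variable point $X_i$ at time $s$ has positive third coordinate. Define $x_i(s)$ as its first coordinate divided by its third. The coordinate system does not depend on $s$, so the same ratio for $X_i'$ equals $x_i(s/2)$. The second coordinates play no role, because the step that builds $V(a)$ from $(a,b,1)$ works for every $b$.

By induction, all constructed elements are correct when the models are evaluated at $X=x(s)$ and $X'=x(s/2)$. The remaining tests now say that $f^+>f^-$ for every condition. ∎

**Lemma 3.** *If the halving system has a smooth solution, then the pattern is realized by polygonal curves in $\mathbb R^d$ parameterized by arc length.*

*Proof.* Substituting the solution turns the models into smooth functions of $s$. We proceed in three steps.

*Step 1: vectors and functionals.* For small $\kappa>0$, consider the functional and the vector
$$\omega=[\kappa,\kappa^2,1,\dots,1],\qquad v=(1,1/\kappa,-2\kappa,0,\dots,0).$$
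Then $\omega(v)=0$. Every point model is a unit vector or has the form $(a,b,1)$ or $(1,a,0)$. Every line model has the form $[0,0,1]$, $[1,0,-a]$ or $[-a,1,-b]$. The entries are bounded on $[0,1]$, so for small enough $\kappa$ the following holds at all times:

$(*)$ $\omega$ is positive on every point, and every line is nonzero on $v$.

Number the constructed elements $1,\dots,K$ in order of construction. For element $j$, take the basis formed by the models of its parents and its reference, extended by $e_4,\dots,e_{d+1}$ if the element is a line. Let $D_1,D_2,\dots$ be the members of the dual basis, omitting the one dual to the reference. To the copy with signs $\sigma_1,\sigma_2,\dots$ assign
$$\text{model}+\delta_j\sum_k\sigma_kD_k .$$
This is smooth in $s$. For every $\delta_j>0$, it has the required signs against the unperturbed earlier elements. Input points keep their models.

When all $\delta_j$ are zero, the tests and $(*)$ hold. Choose $\delta_K,\delta_{K-1},\dots,\delta_1>0$ in this order, each small enough to preserve all strict inequalities obtained so far. This is possible because $[0,1]$ is compact. At the end, all sign requirements hold, and $(*)$ holds for all copies.

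*Step 2: unit balls.* Choose linear coordinates $(\xi,\zeta,\omega)\in\mathbb R^{d-1}\times\mathbb R\times\mathbb R$ in which $v$ is the unit vector of the $\zeta$-axis. By $(*)$, each point copy is a positive multiple of $(\xi(s),\zeta(s),1)$. On such vectors, each line copy takes the form
$$c(s)\,\bigl(\zeta-\alpha(s)\cdot\xi-\beta(s)\bigr),$$
where $c$ has constant nonzero sign.

For small $\mu>0$, place the point copy at $p=(\mu^2\xi,\mu^3\zeta)$. For the line copy, put
$$o=(0,\mu^3\beta),\qquad n=\frac{(-\mu\alpha,1)}{\sqrt{1+\mu^2\|\alpha\|^2}},\qquad q^\pm=o\pm\operatorname{sgn}(c)\,n .$$
Then, uniformly in $s$,
$$\|p-q^\pm\|^2-1=\mp2\operatorname{sgn}(c)\,\mu^3(\zeta-\alpha\cdot\xi-\beta)+O(\mu^4).$$
Define $P(r(s))=p(s)$ and $Q(t^\pm(s))=q^\pm(s)$, with $P$ constant on the frame intervals. The two variable points of $x_i$ give the same value wherever their positions coincide. For small $\mu$, the distance is below 1 on all of $W$ and above 1 on all of $G$.

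*Step 3: arc length.* On the reserved intervals, $P$ and $Q$ have Lipschitz constant $O(\mu)$ and norm at most $1+O(\mu)$. Consecutive intervals are 3 apart. Interpolating linearly across the gaps therefore gives 1-Lipschitz curves when $\mu$ is small. Since $W$ and $G$ are compact, all curves that are uniformly close enough to these also realize the pattern.

Cut each parameter interval into parts of length $1/k$. On each part, the images of the endpoints are at distance at most $1/k$. Join them by two segments of total length exactly $1/k$, traversed at unit speed. This moves the curve by at most $2/k$, so a large $k$ finishes the proof. ∎

**Theorem 4.** *For every fixed $d\ge2$, deciding whether a pattern is realized by polygonal curves in $\mathbb R^d$, parameterized by arc length, is r.e.-complete. The problem remains undecidable if arbitrary parameterizations or arbitrary curves are allowed. Both statements hold even if the pattern consists only of points, vertical segments, and segments of slope 1 or 2.*

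*Proof.* Lemmas 1–3 compute from $h$ a pattern of the stated form. It is realized by polygonal curves parameterized by arc length if $h$ has an integer root, and by no curves otherwise. This proves hardness for all the variants.

For each $k$, the existence of a realization by arc-length polygonal curves with at most $k$ segments is a first-order sentence over the reals. Such sentences are decidable [17]. Trying $k=1,2,\dots$ shows that the problem is r.e. ∎

**Corollary 5.** *Let $d\ge2$.*

1. *No computable function of the size of a pattern bounds the number of segments needed in a polygonal realization.*
2. *No r.e. set of unrealizable patterns contains a subpattern of every unrealizable pattern.*
3. *There is a pattern that no curves realize, although each of its finite sets of colored points is realized by some pair of curves.*

Here a subpattern is obtained by shrinking $W$ and $G$.

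*Proof.* Consider the patterns from Theorem 4. A bound as in (1) would let us decide them with [17]. This also holds for arbitrary parameterizations, for the following reason.

Suppose such a pattern is realized by two polygonal curves with a known bound on the number of segments, under any monotone parameterization. In Lemma 2, $x_i(s)$ is a ratio of two affine functions of a point of $P$, with positive denominator. It is therefore monotone along each segment. So the number of monotone pieces of each $y_i$ in Lemma 1 is bounded by the number of segments.

To use this, add to the system of Lemma 1 the running conditions $M>100$, $|\theta_i|<M$ and $\eta<M^{-16}$. The smooth solution given there satisfies them. The estimate for $E_0$, started at $s$ instead of 1, now gives $|y_i(s)-\sin^2\theta_i(s)|<1/4$ for every $s$. The function $\theta_i$ is continuous and $|\theta_i(0)|<\eta(0)<1$. Hence $y_i$ has at least $|N_i|-2$ monotone pieces. A computable bound on the number of segments would thus bound an integer root of $h$, which is impossible.

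Containment of polygonal sets is decidable. A set as in (2) would therefore let us enumerate the polynomials without integer roots, which is impossible.

For each $k$, the statement that some $k$ colored points form an unrealizable configuration is a first-order sentence over the reals. If (3) failed, searching over $k$ would again enumerate the polynomials without integer roots. ∎

## 4 Undecidability for Complete Patterns in $\mathbb R^{\ge10}$

A complete pattern must prescribe the color of every pair of parameters, and it must do so without knowledge of the solution. We achieve this in two ways. All unknowns are made increasing, which fixes the colors between interacting pieces of the curves. Seven extra coordinates keep all other pieces apart.

A *monotone system* is a finite set of equations between unknown functions on $[0,1]$. Each equation has one of the forms
$$x+y=z,\qquad x\cdot y=z,\qquad y(s)=x(s/2),\qquad x(1)=y(1).$$
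The first three forms are required for all $s$. In the last two, $x$ and $y$ are different unknowns. A solution is *good* if all its functions are smooth, strictly increasing and at least 1.

**Lemma 6.** *From an integer polynomial $h$ one can compute a monotone system that has a good solution if $h$ has an integer root, and has no solution by positive functions otherwise.*

*Proof.* Start with the system of Lemma 1. Replace each condition $f>0$ by $fg^2=1$, with a new unknown $g$. This preserves both solvability and smooth solvability.

Write each unknown as a difference of two new unknowns. A smooth function $x$ equals $(x+C+Cs)-(C+Cs)$, and both terms are strictly increasing and at least 1 for large $C$. Introduce further unknowns for the values at $s/2$, using equations of the third form.

Each condition now reads $A=B$, at all times or at time 1, where $A$ and $B$ are polynomials with nonnegative integer coefficients. Take a new unknown $w$, with intended value $1+s$. Replace the condition by $w(A+1)=w(B+1)$, which is equivalent when $w>0$. Both sides can be built from the unknowns by additions and multiplications, with a new unknown for every intermediate result.

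Let $l$ and $r$ denote the two sides. For a running condition, add $l+w=z$ and $r+w=z$. For a final condition, add $l+w=z$, $r+w=z'$ and $z(1)=z'(1)$. Sums, products and halving of the argument all preserve the properties of a good solution. ∎

**The planar configuration.** Fix $d\ge10$ and such a system. We use coordinates $X,Y,Z$ on $\mathbb R^3$. The *fixed points* are $e_1,e_2,e_3$, $u=(1,1,1)$ and $u'=(1,1,0)$.

The *moving points* depend on a time $s\in[0,1]$. For each unknown $x$ there are three:
$$A_x=(x(s),0,1),\qquad B_x=(x(s),1,1),\qquad C_x=(x(s),x(s),1).$$
For each equation $x+y=z$ or $xy=z$ there is a further moving point $T=(z(s),y(s),1)$.

Table 3 lists the *lines*, which are functionals, each with a *triple* of points. A line is *moving* if it depends on a time $t\in[0,1]$. Lines from different rows, unknowns or equations count as different, even if their formulas agree.

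| Introduced for | Line | Triple |
|---|---|---|
| the frame | $Y-X$ | $e_3,\ u,\ u'$ |
| unknown $x$ | $Y-X$ | $e_3,\ u,\ C_x$ |
| unknown $x$ | $Z-Y$ | $e_1,\ u,\ B_x$ |
| unknown $x$ | $x(t)Z-X$ | $e_2,\ A_x,\ B_x$ |
| unknown $x$ | $x(t)Z-X$ | $e_2,\ A_x,\ C_x$ |
| $x+y=z$ or $xy=z$ | $z(t)Z-X$ | $e_2,\ A_z,\ T$ |
| $x+y=z$ or $xy=z$ | $y(t)Z-Y$ | $e_1,\ C_y,\ T$ |
| $x+y=z$ | $x(t)Z-X+Y$ | $u',\ A_x,\ T$ |
| $xy=z$ | $x(t)Y-X$ | $e_3,\ B_x,\ T$ |
| $y(s)=x(s/2)$ | $x(t)Z-X$ | $e_2,\ A_x,\ A_y$ |
| $x(1)=y(1)$ | $x(1)Z-X$ | $e_2,\ A_x,\ A_y$ |

*Table 3: Lines and their triples.*

**The lifted configuration.** Write $\mathbb R^d=\mathbb R^3\times\mathbb R^7\times\mathbb R^{d-10}$ and $m(k)=(1,k,\dots,k^6)$. We identify a polynomial $f$ of degree at most 6 with the functional on $\mathbb R^7$ that maps $m(k)$ to $f(k)$. The polynomial
$$\pi_a(\xi)=(\xi-a)(\xi-a-1),\qquad a\in\mathbb Z,$$
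is nonnegative at all integers. Label the $n$ points by $4,8,\dots,4n$.

The *$P$-objects* are the following vectors:

- the *lifted point* $(p,m(k),0)$, for each point $p$ with label $k$;
- $m_k=(0,m(k),0)$, for $1\le k\le4n+1$;
- $g=((0,1,2),0,0)$;
- the last $d-10$ unit vectors.

The *$Q$-objects* are the following functionals, where $\Lambda$ is a large constant:

- the *lifted line* $(\ell,\Lambda\pi_a\pi_b\pi_c,0)$, for each line $\ell$ whose triple has labels $a,b,c$;
- $(0,f,0)$, for each product $f$ of at most three of $\pi_1,\dots,\pi_{4n}$, including $f=1$;
- the coordinates $X,Y,Z$ and the last $d-10$ coordinates.

**Lemma 7.** *For a good solution and large $\Lambda$, the sign of a $Q$-object at time $t$ on a $P$-object at time $s$ is given by a table that can be computed from the system alone. Each entry is one of the following:*

- *identically zero, in which case at least one of the two objects is fixed;*
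- *identically positive;*
- $\operatorname{sgn}(1-s)$, *in which case the $Q$-object is fixed;*
- $\operatorname{sgn}(t-s)$ *or* $\operatorname{sgn}(t-s/2)$.

*In particular, the sign is nonnegative if $s=0$, if $t=1$, or if either object is fixed.*

*Proof.* Consider first a lifted line and a lifted point. If the point is not in the triple, the polynomial part contributes at least $\Lambda$. The planar part is bounded, so the total is positive.

If the point is in the triple, only the planar part remains, and we read the sign from Table 3. Every line vanishes on the fixed points of its triple. The first three lines vanish on their whole triple. The last line has sign $\operatorname{sgn}(1-s)$ on $A_x$ and $A_y$. The line for $y(s)=x(s/2)$ has sign $\operatorname{sgn}(t-s/2)$ on $A_y$. In all other cases the value is a positive multiple of $w(t)-w(s)$ for some unknown $w$, so its sign is $\operatorname{sgn}(t-s)$.

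Every lifted line is positive on $g$, since all unknowns are at least 1. Each remaining pairing is zero, a positive multiple of a value $f(k)\ge0$, or a coordinate of a $P$-object. Its sign is therefore constant, nonnegative and known. ∎

**Reduction description.** Divide the horizontal axis into consecutive intervals, one for each $P$-object. Divide the vertical axis likewise for the $Q$-objects. A fixed object gets an interval of length 2, and a moving object one of length 4. The *depth* $\rho$ of a parameter is its distance to the nearer end of its interval.

A parameter of depth at least 1 *represents* its object. If the object is moving, it does so at time $s=\rho-1$ for a $P$-object, and at time $t=2-\rho$ for a $Q$-object. A point of the rectangle is white if

- one of its two depths is 0, or
- both depths are at least 1 and the sign in the table of Lemma 7 is at most 0.

All other points are gray. The white set is closed and polygonal, and it can be computed from $h$.

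**Lemma 8.** *If the monotone system has a good solution, then the pattern is realized by piecewise smooth curves in $\mathbb R^d$.*

*Proof.* Let $o=((1,1,1),m(-1),(1,\dots,1))$. Let $\omega$ be the sum of $X$, $Y$, $Z$, the last $d-10$ coordinates, and the polynomial $(d-7)\xi$. Then $\omega(o)=0$, and $\omega$ is positive on every $P$-object. Every $Q$-object is positive on $o$, because $\pi_a(-1)>0$ for $a\ge1$ and every line is nonnegative on $(1,1,1)$.

We define a path $U$ of vectors along the horizontal axis. At depth at least 1, it equals the represented object. At depth $\rho\le1$, it equals $(1-\rho)o+\rho\hat U$, where $\hat U$ is the object at time $s=0$. We define a path $V$ of functionals along the vertical axis in the same way, using $\omega$ and the object at time $t=1$.

Suppose both depths are positive and at least one is below 1. Write $U=(1-\tau)o+\tau\hat U$ and $V=(1-\sigma)\omega+\sigma\hat V$, where $\hat U,\hat V$ are objects and $\tau,\sigma\in(0,1]$ are not both 1. Then
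$$V(U)=(1-\tau)\sigma\,\hat V(o)+\tau(1-\sigma)\,\omega(\hat U)+\tau\sigma\,\hat V(\hat U)>0,$$
because the last term is nonnegative by Lemma 7. So a point with two positive depths is gray if and only if $V(U)>0$.

It remains to turn this pairing into a distance. Choose a vector $k$ and a functional $k'$ with $\omega(k)=0$, $k'(o)=0$ and $k'(k)=1$. For small $\gamma>0$, the functional $\omega+\gamma k'$ is positive on all $P$-objects at all times. Likewise, all $Q$-objects are positive on $o+\gamma k$. These two pair to $\gamma^2$.

Take a basis whose first vector is $(o+\gamma k)/\gamma^2$ and whose other vectors span the kernel of $\omega+\gamma k'$. Write $U$ in this basis and $V$ in the dual basis, so that $V(U)=\langle U,V\rangle$. Their first coordinates $U_1$ and $V_1$ vanish at depth 0 and are positive at all other depths. Neither $U$ nor $V$ is ever zero.

With $e=(1,0,\dots,0)$, put
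$$P=\frac{2U_1U}{\|U\|^2},\qquad Q=e-\frac{2V_1V}{\|V\|^2}.$$
Then $\|Q\|=1$ and $\|P\|^2=2\langle P,e\rangle$. Hence
$$\|P-Q\|^2-1=\frac{8\,U_1V_1\,\langle U,V\rangle}{\|U\|^2\,\|V\|^2}.$$
This is positive exactly at the gray points. ∎

**Lemma 9.** *If some curves in $\mathbb R^d$ realize the pattern, then the monotone system has a solution by positive functions.*

*Proof.* Let $K(r,r')=\|P(r)-Q(r')\|^2-1$. This function is positive at gray points. By continuity, it vanishes at every white point that is a limit of gray points. This includes the left and bottom sides of the rectangle. Therefore
$$K(r,r')=K(r,r')-K(0,r')-K(r,0)+K(0,0)=-2\langle P(r)-P(0),\,Q(r')-Q(0)\rangle .$$
So $K$ is a pairing between vectors and functionals in dimension $d$.

For each object and time, take the representing parameter in the first half of its interval. This assigns a vector to every $P$-object and a functional to every $Q$-object. For the rest of the proof, the names of the objects refer to these assigned vectors and functionals.

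Their pairing is positive wherever the table of Lemma 7 says so. It is zero wherever the table says zero, because such a point is a limit of gray points. If one of the objects is fixed, we see this by lowering its depth slightly. Otherwise we decrease $s$ or increase $t$.

Define $\varphi=(X,Y,Z)\colon\mathbb R^d\to\mathbb R^3$. Consider a lifted line $\lambda$, and the three lifted points of its triple at times when the table says that $\lambda$ vanishes on them. We claim that their images under $\varphi$ are linearly dependent.

Let $a,b,c$ be their labels and let $f=\pi_a\pi_b\pi_c$. Let $\mathcal B$ consist of
$$m_a,\ m_{a+1},\ m_b,\ m_{b+1},\ m_c,\ m_{c+1}$$
together with the last $d-10$ unit vectors. These $d-4$ vectors are independent. Indeed, the last $d-10$ coordinates isolate the unit vectors. Moreover, the $j$-th of the functionals
$$1,\quad \pi_{a-1},\quad \pi_a,\quad \pi_a\pi_{b-1},\quad \pi_a\pi_b,\quad \pi_a\pi_b\pi_{c-1}$$
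vanishes on the first $j-1$ of the six listed vectors and is positive on the $j$-th.

The functionals $\lambda$ and $f$ are also independent, because $f(m_1)>0$, $f(g)=0$ and $\lambda(g)>0$. Both vanish on $\mathcal B$ and on the three points. So these $d-1$ vectors lie in a subspace of dimension $d-2$ and satisfy a nontrivial linear relation. The relation involves at least one of the three points. Since $\varphi$ vanishes on $\mathcal B$, the claim follows.

Rescale $X,Y,Z$ by positive factors so that $\varphi(u)=(1,1,1)$. From now on we identify each point with its image under $\varphi$, up to a positive factor. The table of signs determines which coordinates are zero and which are positive. Thus $e_1,e_2,e_3$ are the unit vectors, and the first row of Table 3 gives $u'=(1,1,0)$.

Each $A_x$ has the form $(x(s),0,1)$, and this defines a positive function $x$. The four rows for $x$ give $B_x=(x(s),1,1)$ and $C_x=(x(s),x(s),1)$. The next two rows give $T=(z(s),y(s),1)$.

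For an addition, the dependence of $(1,1,0)$, $(x,0,1)$ and $(z,y,1)$ means $x+y=z$. For a multiplication, the dependence of $(0,0,1)$, $(x,1,1)$ and $(z,y,1)$ means $xy=z$. The row for $y(s)=x(s/2)$ gives that equation when the line and $A_x$ are taken at time $s/2$ and $A_y$ at time $s$. The last row gives $x(1)=y(1)$. ∎

Lemmas 6, 8 and 9 together reduce Hilbert's tenth problem to the realizability of complete patterns.

**Theorem 10.** *For every fixed $d\ge10$, it is undecidable whether a given closed polygonal subset of a rectangle equals $F(P,Q)$ for some curves $P,Q$ in $\mathbb R^d$. The same holds if the curves are required to be piecewise smooth.*
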